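\documentclass[11pt,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\hs}{\mathcal{H}^s}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\les}{\lesssim}
\newcommand{\ns}[1]{\|#1\|_{s}}
\newcommand{\nc}[1]{\|#1\|_{\C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A short proof of the diffusion limit for MALA out of stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
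The Metropolis-Adjusted Langevin Algorithm (MALA) samples from a density on $\R^N$ by accepting or rejecting Euler steps of a Langevin diffusion. Kuntz, Ottobre and Stuart studied it out of stationarity, with step size of order $N^{-1/2}$, for targets that approximate a change of measure from a Gaussian on a Hilbert space. They showed that the chain converges to an infinite dimensional diffusion whose speed is set by a scalar ODE. We give a short and elementary proof of this theorem. Time is measured by the number of accepted moves, and each accept-reject decision is compared with an independent coin. The noise retained by the coins is exactly a sampled Brownian path, so no invariance principle is needed. The bias of the true decisions is bounded by one Gaussian integration by parts. The proof also removes the hypothesis that the potential has a bounded gradient, which answers a question raised by those authors.
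\end{abstract}

\section{Introduction}

\subsection{Context}
Given a target density $\pi$ and a proposal density $q$, a Metropolis-Hastings chain at $x$ draws $y\sim q(x,\cdot)$ and moves there with probability
\begin{equation}\label{eq:MH}
1\wedge e^{Q(x,y)},\qquad Q(x,y):=\log\frac{\pi(y)q(y,x)}{\pi(x)q(x,y)}.
\end{equation}
In MALA \cite{RT96} the proposal is an Euler step of the Langevin equation. The step has to shrink as the dimension $N$ grows, and diffusion limits show how quickly. This line of work began with product targets in stationarity. There the step is of order $N^{-1}$ for the Random Walk Metropolis algorithm \cite{RGG97} and of order $N^{-1/3}$ for MALA \cite{RR98}; see \cite{DSZ26} for a recent unified derivation of such scalings. Both limits were extended to changes of measure from a Gaussian on a Hilbert space in \cite{MPS12,PST12}. Out of stationarity, the step $N^{-1/2}$ for MALA was identified in \cite{CRR05} for Gaussian targets, and more general products were treated in \cite{JLM14,JLM15}. The non-product case is due to Kuntz, Ottobre and Stuart, in \cite{KOS19} for the random walk and in \cite{KOS18} for MALA.

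This paper concerns the main theorem of \cite{KOS18}. The proof given there is the only one we know of. It decomposes two processes into drift and martingale parts, bounds their moments of every order, and studies the correlation between acceptance and noise one coordinate at a time. It then applies an invariance principle for Hilbert space valued martingale arrays, taken from \cite{KOS19}. We replace these steps by an explicit coupling. Apart from the solvability of differential equations with Lipschitz coefficients, our only tools are Gronwall's lemma, Doob's inequality and integration by parts on the real line.

\subsection{Setting and the Main Result}
Let $\h$ be a separable Hilbert space with orthonormal basis $\{\phi_j\}_{j\ge1}$, and write $[x]_j:=\ip{x}{\phi_j}$. For $r\in\R$, let $\h^r$ be the Hilbert space with norm $\|x\|_r^2:=\sum_j j^{2r}[x]_j^2$. Fix $s\ge0$, a potential $\Psi:\hs\to\R$ and a covariance operator $\C$ with $\C\phi_j=\lambda_j^2\phi_j$, $\lambda_j>0$. Let $P^N$ be the projection onto $X^N:=\mathrm{span}\{\phi_1,\dots,\phi_N\}$. The target is the density
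\[
\pi^N(x)\propto\exp\Big(-\tfrac12\nc{x}^2-\Psi(x)\Big),\qquad
\nc{x}^2:=\sum_{j=1}^N\frac{[x]_j^2}{\lambda_j^2},\qquad x\in X^N.
\]
Set $F(x):=-x-\C\nabla\Psi(x)$ and $\C_N:=P^N\C P^N$, and fix $\ell>0$. From the state $x_k\in X^N$, MALA proposes
\begin{equation}\label{eq:proposal}
y_k=x_k+\delta P^NF(x_k)+\sqrt{2\delta}\,\zeta_k,\qquad \zeta_k\sim\cN(0,\C_N),\qquad \delta:=\frac{\ell}{\sqrt N},
\end{equation}
and accepts according to \eqref{eq:MH} with $\pi=\pi^N$. Put $S_k:=\nc{x_k}^2/N$ and $t_k:=k/\sqrt N$. We denote by $x^{(N)}$ and $S^{(N)}$ the piecewise linear paths that take the values $x_k$ and $S_k$ at time $t_k$. Their limits involve the functions
\[
\alpha_\ell(r):=1\wedge e^{\ell^2(r-1)/2},\qquad h_\ell(r):=\ell\,\alpha_\ell(r),
\]
and the Brownian motion $W(t):=\sum_j\lambda_jw_j(t)\phi_j$, where the $w_j$ are independent standard Brownian motions. As an $\hs$-valued process, $W$ has covariance $\C_s=\mathrm{diag}(\lambda_j^2j^{2s})$.

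\medskip
\noindent{\bf Main Result.} {\em Let Assumption \ref{ass} below hold. Start the chain at $x_0=P^N\bar x$, where $\bar x\in\hs$ is any point for which $S(0):=\lim_{N\to\infty}\nc{P^N\bar x}^2/N$ exists and is finite. Then, for every $T>0$, $S^{(N)}$ converges in probability in $C([0,T];\R)$ to the solution of
\begin{equation}\label{eq:ODE}
S'(t)=2\big(1-S(t)\big)h_\ell(S(t))
\end{equation}
started at $S(0)$, and $x^{(N)}$ converges weakly in $C([0,T];\hs)$ to the solution of}
\begin{equation}\label{eq:SDE}
dx(t)=h_\ell(S(t))F(x(t))\,dt+\sqrt{2h_\ell(S(t))}\,dW(t),\qquad x(0)=\bar x.
\end{equation}

\begin{remark} Some comments on the statement and on the sources of the proof.
\begin{itemize}
\item The Main Result contains Theorems 4.1 and 4.2 of \cite{KOS18}. Those theorems assume that $\lambda_j\asymp j^{-\kappa}$ with $\kappa>s+\frac12$, and that $\nabla\Psi$ is Lipschitz and bounded. We need only $\sum_j\lambda_j^2j^{2s}<\infty$ and the Lipschitz property. Whether boundedness can be dropped was asked in \cite[Remark 1.1]{KOS18}.
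\item The statistic $S_k$ and its ODE come from \cite{CRR05,KOS18}. The splitting of $Q$ in Lemma \ref{lem:Q} is that of \cite{PST12,KOS18}, and the identity \eqref{eq:Q} that we use to estimate it appears in \cite[Proposition 1.3]{Ebe14}. The integration by parts is Stein's lemma \cite{Ste81}. Related Gaussian integrals give the drift of the random walk in \cite{MPS12}.
\item The picture of MALA as an Euler scheme thinned by almost independent coins underlies the heuristics of \cite{PST12,KOS18}. Coupling two decisions through one uniform variable is standard; see for instance \cite{Ebe14}. In fixed dimension, where rejections are rare, MALA was compared path by path with the Langevin diffusion in \cite{BV10}. Here a positive fraction of the moves may be rejected, so the comparison is made along a random clock.
\end{itemize}
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:notation} fixes notation and hypotheses, and Section \ref{sec:limit} solves the limiting equations by a change of time. Section \ref{sec:main} states the two theorems that make up the Main Result and explains the idea. The one-step estimates are in Section \ref{sec:estimates}, and the theorems are proved in Sections \ref{sec:S} and \ref{sec:x}.

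\section{Notation, Algorithm, and Assumptions}\label{sec:notation}

\subsection{Notation}
We fix $T$ and $\bar x$ as in the Main Result and mostly leave the dependence on $N$ implicit; in particular $P=P^N$. We take $N$ so large that $\delta\le\frac12$, and set
\[
n:=\lceil T\sqrt N\rceil,\qquad L:=\ell(T+1),\qquad\text{so that}\quad n\delta\le L,\quad N\delta^2=\ell^2 .
\]
Step numbers always lie in $\{0,\dots,n\}$. The letter $K$ stands for deterministic constants that depend only on $\ell,T,s,\C,\Psi$ and $\bar x$, and $A\les A'$ means $A\le KA'$. We write $\ip{\cdot}{\cdot}_\C$ for the inner product of $\nc{\cdot}$, and use $\ip{\cdot}{\cdot}$ also for the pairing of $\hs$ with its dual $\h^{-s}$. By Gronwall's lemma we mean its discrete form: if $0\le u_k\les A+\delta\sum_{i<k}u_i$ for all $k\le n$, then $\max_ku_k\les A$.

\subsection{The Algorithm}\label{ssec:alg}
The chain is driven by two independent i.i.d.\ sequences, $\zeta_k\sim\cN(0,\C_N)$ and $U_k\sim\mathrm{Uniform}[0,1]$. Let $a(r):=1\wedge e^r$, a $1$-Lipschitz function. With $y_k$ as in \eqref{eq:proposal} and $Q_k:=Q(x_k,y_k)$,
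\begin{equation}\label{eq:chain}
x_{k+1}=x_k+\gamma_k\big(\delta PF(x_k)+\sqrt{2\delta}\,\zeta_k\big),\qquad \gamma_k:=\one\{U_k\le a(Q_k)\}.
\end{equation}
We write $\E_k$ for conditional expectation given $\F_k:=\sigma(\zeta_i,U_i:i<k)$. If $\Delta_i$ are square integrable, $\F_{i+1}$-measurable variables in a Hilbert space, Doob's inequality and the orthogonality of martingale differences give
\begin{equation}\label{eq:Doob}
\E\max_{k}\Big\|\sum_{i<k}(\Delta_i-\E_i\Delta_i)\Big\|\le2\Big(\sum_{i<n}\E\|\Delta_i\|^2\Big)^{1/2}.
\end{equation}

\subsection{Assumptions}
\begin{assumption}\label{ass}
The covariance satisfies $\sum_j\lambda_j^2j^{2s}<\infty$. The potential $\Psi$ is differentiable on $\hs$, and $\|\nabla\Psi(x)-\nabla\Psi(y)\|_{-s}\les\ns{x-y}$ for all $x,y\in\hs$.
\end{assumption}

By the first condition, $W$ has continuous paths in $\hs$ and $\E\ns{\zeta_k}^4\le3(\sum_j\lambda_j^2j^{2s})^2\les1$. Also $\C$ is bounded from $\h^{-s}$ to $\hs$, with norm $\sup_j\lambda_j^2j^{2s}$. Hence $F$ and $g:=P\C\nabla\Psi$ are Lipschitz and of linear growth on $\hs$, uniformly in $N$. From the definitions,
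\begin{equation}\label{eq:g}
PF(x)=-x-g(x),\qquad \ip{v}{g(x)}_\C=\ip{v}{\nabla\Psi(x)}\qquad\text{for }x,v\in X^N.
\end{equation}

\section{Existence, Uniqueness and Time Change for the Limiting Process}\label{sec:limit}
The right-hand side of \eqref{eq:ODE} is a Lipschitz function of $S$, so there is a unique global solution. Define the clock
\[
\tau(t):=\int_0^th_\ell(S(v))\,dv,\qquad 0<\tau'\le\ell .
\]
The ODE reads $(S-1)'=-2\tau'(S-1)$, whence
\begin{equation}\label{eq:Sexplicit}
S(t)=1+(S(0)-1)e^{-2\tau(t)}.
\end{equation}
In particular $S(t)$ and $h_\ell(S(t))$ are Lipschitz in $t\ge0$.

Since $F$ is Lipschitz, Picard iteration shows that for each $f\in C([0,T];\hs)$ the equation
\begin{equation}\label{eq:forced}
x(t)=\bar x+\int_0^t\tau'(v)F(x(v))\,dv+f(t)
\end{equation}
has a unique continuous solution, which depends continuously on $f$. The choice $f(t)=\int_0^t\sqrt{2\tau'}\,dW$ gives the solution of \eqref{eq:SDE}. In the same way, if $B$ is a copy of $W$, there is a unique continuous solution of the Langevin equation
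\begin{equation}\label{eq:z}
z(u)=\bar x+\int_0^uF(z(v))\,dv+\sqrt2\,B(u),\qquad u\ge0.
\end{equation}

\begin{lemma}\label{lem:timechange}
The process $z\circ\tau$ has the law of the solution of \eqref{eq:SDE}.
\end{lemma}
\begin{proof}
By a change of variable, $z\circ\tau$ solves \eqref{eq:forced} with $f=\sqrt2\,B\circ\tau$. This $f$ has the same law as $\int_0^\cdot\sqrt{2\tau'}\,dW$: in both cases the coordinates are independent centred Gaussian processes with covariances $2\lambda_j^2\tau(t\wedge t')$.
\end{proof}

\section{Main Theorems and Heuristics of Proofs}\label{sec:main}
Both theorems are stated under the hypotheses of the Main Result. Let
\[
\epsilon_N:=N^{-1/4}+|S_0-S(0)|,
\]
which tends to zero because $S_0=\nc{P^N\bar x}^2/N$.

\begin{theorem}\label{thm:S}
We have $\E\sup_{t\le T}|S^{(N)}(t)-S(t)|\les\epsilon_N$.
\end{theorem}

\begin{theorem}\label{thm:x}
The chains can be constructed on one probability space with the diffusion \eqref{eq:z} so that
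\[
\sup_{t\le T}\ns{x^{(N)}(t)-z(\tau(t))}\longrightarrow0\quad\text{in probability.}
\]
In particular, $x^{(N)}$ converges weakly in $C([0,T];\hs)$ to the solution of \eqref{eq:SDE}.
\end{theorem}

The proofs use independent coins $\beta_k$, tossed with the uniform variables of the algorithm, and two discrete clocks:
\begin{equation}\label{eq:clocks}
\beta_k:=\one\{U_k\le\alpha_\ell(S(t_k))\},\qquad
\sigma_k:=\delta\sum_{i<k}\gamma_i,\qquad \theta_k:=\delta\sum_{i<k}\beta_i .
\end{equation}
Note that $\sigma_k$, $\theta_k$ and $\tau(t_k)$ all lie in $[0,L]$.

Informally, the argument runs as follows. An accepted move multiplies $S_k-1$ by about $1-2\delta$, so $S_k$ obeys \eqref{eq:Sexplicit} with $\sigma_k$ in place of $\tau$. The acceptance probability is about $\alpha_\ell(S_k)$. As long as $\sigma_k$ is near $\tau(t_k)$, the decision $\gamma_k$ therefore rarely differs from $\beta_k$. This keeps $\sigma_k$ near $\theta_k$, which is near $\tau(t_k)$ by the law of large numbers. Since the coins ignore the noise, the noise that they retain can be cut from consecutive pieces of one Brownian path $B$. Up to a small error, \eqref{eq:chain} is then the Euler scheme for \eqref{eq:z} on the grid $\{\sigma_k\}$.

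\section{Preliminary Estimates and the Acceptance Probability}\label{sec:estimates}
The triangle inequality alone shows that $\ns{x_k}$ is at most of order $\delta^{-1/2}$. This crude bound is all that we need.

\begin{lemma}\label{lem:V}
Let $V_k:=1+\sqrt\delta\,\ns{x_k}$. Then
\[
\ns{y_k-x_k}\les\sqrt\delta\,(V_k+\ns{\zeta_k})\qquad\text{and}\qquad\E V_k^2\les1 .
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:proposal}, as $\ns{F(x_k)}\les1+\ns{x_k}\le\delta^{-1/2}V_k$. It gives $V_{k+1}\le V_k+K\delta(V_k+\ns{\zeta_k})$, whether or not the move is accepted. Since $V_k\ge1$, the $L^2$ norm of $V_k$ grows by at most a factor $1+K\delta$ per step. Finally $V_0\les1$ and $n\delta\le L$.
\end{proof}

Next define $\rho_k$ by
\begin{equation}\label{eq:rho}
\frac{\nc{y_k}^2}{N}-1=(1-2\delta)(S_k-1)+\rho_k ,
\end{equation}
so that
\begin{equation}\label{eq:Srec}
S_{k+1}-1=(1-2\delta\gamma_k)(S_k-1)+\gamma_k\rho_k .
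\end{equation}

\begin{lemma}\label{lem:rho}
We have $\E|\rho_k|\les\delta^{3/2}$.
\end{lemma}
\begin{proof}
Let $m:=\E_ky_k=(1-\delta)x_k-\delta g(x_k)$. Given $\F_k$, the $N$ variables $[y_k]_j/\lambda_j$ are independent Gaussians with means $[m]_j/\lambda_j$ and variance $2\delta$. So $\nc{y_k}^2$ has conditional mean $\nc{m}^2+2\delta N$ and conditional variance $8\delta\nc{m}^2+8\ell^2$. By \eqref{eq:rho},
\[
N\rho_k=\big(\nc{y_k}^2-\E_k\nc{y_k}^2\big)+A,\qquad A:=\nc{m}^2-(1-2\delta)NS_k .
\]
Expanding $\nc{m}^2$ and using \eqref{eq:g},
\[
|A|=\big|\ell^2S_k-\delta\ip{2(1-\delta)x_k-\delta g(x_k)}{\nabla\Psi(x_k)}\big|\les S_k+\delta(1+\ns{x_k})^2\le S_k+V_k^2 .
\]
Put $u_k:=1+\E|S_k-1|$. Then $\E|A|\les u_k$, and hence $\E\nc{m}^2\les\delta^{-2}u_k$. Therefore
\[
\E|\rho_k|\les N^{-1}\big((\delta^{-1}u_k)^{1/2}+u_k\big)\les\delta^{3/2}u_k .
\]
Now \eqref{eq:Srec} gives $u_{k+1}\le u_k+\E|\rho_k|\le(1+K\delta^{3/2})u_k$. As $u_0\les1$, we conclude that $u_k\les1$.
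\end{proof}

\subsection{Acceptance Probability}
\begin{lemma}\label{lem:Q}
Let $G_k:=-\frac\delta4\big(\nc{y_k}^2-\nc{x_k}^2\big)$. Then
\[
|Q_k-G_k|\les\delta\,\big(V_k^2+\ns{\zeta_k}^2\big)\qquad\text{and}\qquad \E|a(Q_k)-\alpha_\ell(S_k)|\les\sqrt\delta .
\]
\end{lemma}
\begin{proof}
Write $x=x_k$ and $y=y_k$. The proposal density is $q(x,y)\propto\exp\big(-\nc{y-x+\delta(x+g(x))}^2/(4\delta)\big)$, so
\[
\log\frac{q(y,x)}{q(x,y)}=\frac12\ip{y-x}{x+y+g(x)+g(y)}_\C-\frac\delta4\big(\nc{y+g(y)}^2-\nc{x+g(x)}^2\big).
\]
When we add $\log(\pi^N(y)/\pi^N(x))$, the term $\frac12\ip{y-x}{x+y}_\C$ cancels. By \eqref{eq:g} we have $\nc{x+g(x)}^2=\nc{x}^2+\Phi(x)$ with $\Phi(x):=\ip{2x+g(x)}{\nabla\Psi(x)}$, and so
\begin{equation}\label{eq:Q}
Q_k-G_k=\Big[\Psi(x)-\Psi(y)+\frac12\ip{y-x}{\nabla\Psi(x)+\nabla\Psi(y)}\Big]-\frac\delta4\big(\Phi(y)-\Phi(x)\big).
\end{equation}
The bracket is the error of the trapezoidal rule for $\int_0^1\ip{y-x}{\nabla\Psi(x+r(y-x))}\,dr$. Its modulus is $\les\ns{y-x}^2$ because $\nabla\Psi$ is Lipschitz. Since $\Phi$ pairs two Lipschitz maps of linear growth,
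\[
|\Phi(y)-\Phi(x)|\les(1+\ns{x}+\ns{y-x})\ns{y-x}.
\]
Hence $|Q_k-G_k|\les\ns{y-x}^2+\delta^2(1+\ns{x})^2$, and Lemma \ref{lem:V} gives the first claim.

By \eqref{eq:rho}, $G_k=\frac{\ell^2}{2}(S_k-1)-\frac{\ell^2}{4\delta}\rho_k$. As $a$ is $1$-Lipschitz,
\[
|a(Q_k)-\alpha_\ell(S_k)|\le|Q_k-G_k|+\frac{\ell^2}{4\delta}|\rho_k| .
\]
The second claim now follows from the first and from Lemmas \ref{lem:V} and \ref{lem:rho}.
\end{proof}

\subsection{Correlation Between Acceptance and Noise}
The accepted noise $\gamma_k\zeta_k$ is not centred. Its mean enters \eqref{eq:chain} about $1/\delta$ times, each time with weight $\sqrt{2\delta}$, so it has to be $o(\sqrt\delta)$. The next lemma, which sharpens the $O(\sqrt\delta)$ bound of \cite[Lemma 6.5]{KOS18}, gives this with room to spare.

\begin{lemma}\label{lem:bias}
We have $\E\ns{\E_k[\gamma_k\zeta_k]}\les\delta$.
\end{lemma}
\begin{proof}
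Averaging over $U_k$ gives $\E_k[\gamma_k\zeta_k]=\E_k[a(Q_k)\zeta_k]$. By Lemma \ref{lem:Q}, replacing $Q_k$ by $G_k$ changes this vector in norm by at most $\E_k\big[|Q_k-G_k|\,\ns{\zeta_k}\big]\les\delta V_k^2$.

Write $\zeta_k=\sum_{j\le N}\lambda_j\xi_j\phi_j$ with $\xi_j$ i.i.d.\ $\cN(0,1)$. For fixed $x_k$, the variable $G_k$ is a quadratic polynomial in $\xi$, and
\[
\lambda_j\frac{\partial G_k}{\partial\xi_j}=-\frac{\delta^{3/2}}{\sqrt2}\,[y_k]_j .
\]
As a function of $\xi_j$, $a(G_k)$ is bounded, continuous and piecewise $C^1$, with a derivative of at most linear growth. So the integration by parts formula $\E[\xi_jf(\xi)]=\E[\partial_jf(\xi)]$ applies to it. Multiplying by $\lambda_j\phi_j$ and summing over $j$, we get
\[
\E_k[a(G_k)\zeta_k]=-\frac{\delta^{3/2}}{\sqrt2}\,\E_k[a'(G_k)\,y_k].
\]
Since $|a'|\le1$, the norm of this vector is at most $\delta^{3/2}\,\E_k\ns{y_k}\les\delta V_k$. Take expectations and use Lemma \ref{lem:V}.
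\end{proof}

\section{Proof of Theorem \ref{thm:S}}\label{sec:S}
Recall the coins and the clocks defined in \eqref{eq:clocks}.

\begin{lemma}\label{lem:clock}
Each of the following quantities is $\les\epsilon_N$:
\[
\E\max_k|\theta_k-\tau(t_k)|,\quad \max_k\E|\gamma_k-\beta_k|,\quad \E\max_k|\sigma_k-\tau(t_k)|,\quad \E\max_k|S_k-S(t_k)| .
\]
\end{lemma}
\begin{proof}
The mean $\E\theta_k=N^{-1/2}\sum_{i<k}h_\ell(S(t_i))$ is a Riemann sum of a Lipschitz function, so it is within $K\delta$ of $\tau(t_k)$. The coins are independent, so \eqref{eq:Doob} gives $\E\max_k|\theta_k-\E\theta_k|\le2\delta\sqrt n\les\sqrt\delta$. This proves the first bound. By \eqref{eq:clocks},
\begin{equation}\label{eq:sigma}
|\sigma_k-\tau(t_k)|\le|\theta_k-\tau(t_k)|+\delta\sum_{i<k}|\gamma_i-\beta_i| .
\end{equation}

Among the first $k$ moves, $\sigma_k/\delta$ are accepted. Iterating \eqref{eq:Srec} therefore gives
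\[
\big|S_k-1-(1-2\delta)^{\sigma_k/\delta}(S_0-1)\big|\le\sum_{i<n}|\rho_i| .
\]
Moreover $|(1-2\delta)^{\sigma_k/\delta}-e^{-2\sigma_k}|\le n\,|1-2\delta-e^{-2\delta}|\les\delta$. Comparing with \eqref{eq:Sexplicit}, we find
\begin{equation}\label{eq:Sdiff}
|S_k-S(t_k)|\les|\sigma_k-\tau(t_k)|+Z,\qquad Z:=\delta+|S_0-S(0)|+\sum_{i<n}|\rho_i| ,
\end{equation}
and $\E Z\les\epsilon_N$ by Lemma \ref{lem:rho}.

The decision and the coin use the same variable $U_k$, which is independent of $Q_k$. Hence, by Lemma \ref{lem:Q}, the Lipschitz continuity of $\alpha_\ell$, \eqref{eq:Sdiff} and \eqref{eq:sigma},
\[
\E|\gamma_k-\beta_k|=\E|a(Q_k)-\alpha_\ell(S(t_k))|\les\sqrt\delta+\E|S_k-S(t_k)|\les\epsilon_N+\delta\sum_{i<k}\E|\gamma_i-\beta_i| .
\]
Gronwall's lemma yields the second bound. The last two follow by taking the maximum over $k$, and then expectations, in \eqref{eq:sigma} and \eqref{eq:Sdiff}.
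\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
As $S$ is Lipschitz, $\sup_{t\le T}|S^{(N)}(t)-S(t)|\le\max_k|S_k-S(t_k)|+K\delta$. Apply Lemma \ref{lem:clock}.
\end{proof}

\section{Proof of Theorem \ref{thm:x}}\label{sec:x}

\subsection{Analysis of Noise}
Take two copies $B$, $B'$ of $W$ and an i.i.d.\ uniform sequence $(U_k)$, all three independent. Let $z$ solve \eqref{eq:z}. None of these objects depends on $N$. For each $N$, the coins $\beta_k$ and the clock $\theta_k$ are functions of $(U_k)$ alone, so we may define
\[
\sqrt\delta\,\zeta_k:=
\begin{cases}
P\big(B(\theta_k+\delta)-B(\theta_k)\big)&\text{if }\beta_k=1,\\
P\big(B'(k\delta+\delta)-B'(k\delta)\big)&\text{if }\beta_k=0.
\end{cases}
\]
Condition on the whole sequence $(U_k)$. The intervals above are then fixed and of length $\delta$, and those used for the same Brownian motion do not overlap. So the $\zeta_k$ are conditionally i.i.d.\ $\cN(0,\C_N)$. This conditional law does not depend on $(U_k)$, and hence the two sequences have exactly the joint law required in Section \ref{ssec:alg}. We use them to drive the chain \eqref{eq:chain}. All the previous estimates apply, with $\F_k=\sigma(\zeta_i,U_i:i<k)$ as before. By construction,
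\begin{equation}\label{eq:telescope}
\sqrt\delta\sum_{i<k}\beta_i\zeta_i=PB(\theta_k).
\end{equation}

\begin{lemma}\label{lem:noise}
Let $\eta_k:=\sqrt\delta\sum_{i<k}\gamma_i\zeta_i-PB(\sigma_k)$. Then $\max_k\ns{\eta_k}\to0$ in probability.
\end{lemma}
\begin{proof}
Put $\Delta_i:=(\gamma_i-\beta_i)\zeta_i$. By \eqref{eq:telescope},
\[
\eta_k=P\big(B(\theta_k)-B(\sigma_k)\big)+\sqrt\delta\sum_{i<k}\Delta_i .
\]
The first term tends to zero in probability, uniformly in $k$, because $B$ is uniformly continuous on $[0,L]$ and $\E\max_k|\theta_k-\sigma_k|\to0$ by Lemma \ref{lem:clock}.

For the second term, $\beta_i$, $\zeta_i$ and $\F_i$ are independent, so $\E_i\Delta_i=\E_i[\gamma_i\zeta_i]$. Since $|\gamma_i-\beta_i|\in\{0,1\}$, the Cauchy-Schwarz inequality and Lemma \ref{lem:clock} give
\[
\E\ns{\Delta_i}^2\le\big(\E|\gamma_i-\beta_i|\big)^{1/2}\big(\E\ns{\zeta_i}^4\big)^{1/2}\les\epsilon_N^{1/2}.
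\]
By \eqref{eq:Doob} and Lemma \ref{lem:bias},
\[
\E\max_k\Big\|\sqrt\delta\sum_{i<k}\Delta_i\Big\|_s
\le\sqrt\delta\sum_{i<n}\E\ns{\E_i\Delta_i}+2\Big(\delta\sum_{i<n}\E\ns{\Delta_i}^2\Big)^{1/2}
\les\sqrt\delta+\epsilon_N^{1/4}.\qedhere
\]
\end{proof}

\subsection{Analysis of Drift}
\begin{proof}[Proof of Theorem \ref{thm:x}]
Sum \eqref{eq:chain} over the first $k$ steps and subtract the projection of \eqref{eq:z} at time $\sigma_k$. Since $\delta\gamma_i=\sigma_{i+1}-\sigma_i$, the result is
\[
x_k-Pz(\sigma_k)=\sum_{i<k}\int_{\sigma_i}^{\sigma_{i+1}}P\big(F(x_i)-F(z(u))\big)\,du+\sqrt2\,\eta_k .
\]
Let $e_k:=\ns{x_k-z(\sigma_k)}$, and let $\omega$ be the modulus of continuity of the path $z:[0,L]\to\hs$. As $F$ is Lipschitz,
\[
e_k\les R_N+\delta\sum_{i<k}e_i,\qquad R_N:=\omega(\delta)+\sup_{u\le L}\ns{z(u)-P^Nz(u)}+\max_i\ns{\eta_i} .
\]
Gronwall's lemma, applied to each sample path, gives $\max_ke_k\les R_N$. The three terms of $R_N$ tend to zero in probability: the first by the continuity of $z$, the second by Dini's theorem, and the third by Lemma \ref{lem:noise}.

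For $t\in[t_k,t_{k+1}]$, the point $x^{(N)}(t)$ is a convex combination of $x_k$ and $x_{k+1}$, and $\tau(t)$ is within $\delta$ of both $\tau(t_k)$ and $\tau(t_{k+1})$. Therefore
\[
\sup_{t\le T}\ns{x^{(N)}(t)-z(\tau(t))}\le\max_ke_k+\omega\Big(\delta+\max_k|\sigma_k-\tau(t_k)|\Big).
\]
The last term also tends to zero in probability, by Lemma \ref{lem:clock}. This proves the first assertion of the theorem, and Lemma \ref{lem:timechange} gives the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV10} N.~Bou-Rabee and E.~Vanden-Eijnden. Pathwise accuracy and ergodicity of Metropolized integrators for SDEs. \emph{Comm. Pure Appl. Math.} 63 (2010), 655--696.

\bibitem{CRR05} O.~F. Christensen, G.~O. Roberts and J.~S. Rosenthal. Scaling limits for the transient phase of local Metropolis-Hastings algorithms. \emph{J. R. Stat. Soc. Ser. B} 67 (2005), 253--268.

\bibitem{DSZ26} P.~Dobson, J.~M. Sanz-Serna and K.~C. Zygalakis. Optimal scaling of MCMC algorithms: the Hamiltonian approach. arXiv:2607.00586, 2026.

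\bibitem{Ebe14} A.~Eberle. Error bounds for Metropolis-Hastings algorithms applied to perturbations of Gaussian measures in high dimensions. \emph{Ann. Appl. Probab.} 24 (2014), 337--377.

\bibitem{JLM14} B.~Jourdain, T.~Leli\`evre and B.~Miasojedow. Optimal scaling for the transient phase of Metropolis Hastings algorithms: the longtime behavior. \emph{Bernoulli} 20 (2014), 1930--1978.

\bibitem{JLM15} B.~Jourdain, T.~Leli\`evre and B.~Miasojedow. Optimal scaling for the transient phase of the random walk Metropolis algorithm: the mean-field limit. \emph{Ann. Appl. Probab.} 25 (2015), 2263--2300.

\bibitem{KOS18} J.~Kuntz, M.~Ottobre and A.~M. Stuart. Non-stationary phase of the MALA algorithm. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 6 (2018), 446--499. Statements and numbering are quoted from the preprint arXiv:1608.08379.

\bibitem{KOS19} J.~Kuntz, M.~Ottobre and A.~M. Stuart. Diffusion limit for the random walk Metropolis algorithm out of stationarity. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019), 1599--1648.

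\bibitem{MPS12} J.~C. Mattingly, N.~S. Pillai and A.~M. Stuart. Diffusion limits of the random walk Metropolis algorithm in high dimensions. \emph{Ann. Appl. Probab.} 22 (2012), 881--930.

\bibitem{PST12} N.~S. Pillai, A.~M. Stuart and A.~H. Thi\'ery. Optimal scaling and diffusion limits for the Langevin algorithm in high dimensions. \emph{Ann. Appl. Probab.} 22 (2012), 2320--2356.

\bibitem{RGG97} G.~O. Roberts, A.~Gelman and W.~R. Gilks. Weak convergence and optimal scaling of random walk Metropolis algorithms. \emph{Ann. Appl. Probab.} 7 (1997), 110--120.

\bibitem{RR98} G.~O. Roberts and J.~S. Rosenthal. Optimal scaling of discrete approximations to Langevin diffusions. \emph{J. R. Stat. Soc. Ser. B} 60 (1998), 255--268.

\bibitem{RT96} G.~O. Roberts and R.~L. Tweedie. Exponential convergence of Langevin distributions and their discrete approximations. \emph{Bernoulli} 2 (1996), 341--363.

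\bibitem{Ste81} C.~M. Stein. Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} 9 (1981), 1135--1151.

\end{thebibliography}
\end{document}
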